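\documentclass[final,1p,11pt,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}

\title{Steady currents in the disordered nonlinear Schr\"odinger chain:
destruction of Anderson localization by phase locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite, strongly disordered nonlinear Schr\"odinger chain in which the nonlinear frequency shifts never exceed a small fraction $\rho$ of the disorder. We prove that, for every realization of the disorder, the chain has time-periodic solutions carrying a nonzero steady current. The largest possible currents are found up to a constant factor in the exponent. If $\tau$ is the relative strength of the tunneling, the critical action current is $\tau^{\Theta(1/\rho)}$ whenever $\tau$ is below a fixed power of $\rho$. The critical energy current is $\tau^{\Theta(\ln(1/\rho))}$ as $\tau\to0$. Both currents are carried by chains of phase-locked resonances of high order. The solutions are not thermal, and no lower bound on the Green--Kubo conductivity is claimed.
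\end{abstract}

\end{frontmatter}

\section{Introduction}

Disorder stops transport in a linear one-dimensional chain, because all its normal modes are localized~\cite{Anderson,KunzSouillard}. The standard model for the effect of a weak nonlinearity on this localization is the disordered nonlinear Schr\"odinger equation. It has two dimensionless parameters, the tunneling $\tau$ and the nonlinear frequency shift $\rho$, both measured relative to the disorder.

The question can be posed for a wave packet of finite norm or for a chain with a finite norm density. We are concerned with the second setting. Basko~\cite{Basko} argued that norm and energy are then transported by migrating chaotic spots, with a conductivity of the order of
\begin{equation}\label{Basko}
\sigma\sim\exp\left(-\mathcal{C}'\ln^2\frac1{\tau^p\rho}\,\ln\frac1\rho\right).
\end{equation}
Here $1/2\leqslant p\leqslant3$, and $\mathcal{C}'$ is a slow function of $\ln\rho/\ln\tau$. Related pictures and numerical studies can be found in Refs.~\cite{Oganesyan,Kumar}. Eq.~(\ref{Basko}) says two things: that transport is extremely slow, and that it is not zero. Its derivation is heuristic.

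The first statement has considerable rigorous support. Wave packets stay localized for times longer than any power of the perturbation~\cite{BFG,WangZhang,CongShiZhang,Mi}, and their maximum decays more slowly than any power of time~\cite{DGHH}. At finite density, finite-time and noise-regularized conductivities are smaller than any power of the perturbation~\cite{Huveneers,DH,DHP}. All of these are upper bounds on transport, and they would also hold if there were no transport at all.

The closest results in the opposite direction concern multibreathers~\cite{MacKayAubry}. Multibreathers with twisted phases carry energy~\cite{CretegnyAubry}, and such solutions were found numerically in disordered chains~\cite{KopidakisAubry}. However, oscillators locked at one frequency cannot carry a current through an infinite chain when the nonlinearity is much weaker than the disorder (Sec.~\ref{sec:search}; for the absence of ground-state superfluidity in a related model see Ref.~\cite{Konenberg}). We know of no earlier construction of a steady current in that regime.

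The aim of this work is to prove that such currents exist, and to find how large they can be. We construct them for every bounded sequence of on-site frequencies, so no probabilistic assumption is involved. For random frequencies we show that the currents obtained are the largest possible, up to a constant factor in the exponent. The two conserved quantities turn out to have very different critical currents, whereas Eq.~(\ref{Basko}) assigns the same exponential to both.

The reduction of the problem to an effective function of the phases follows the theory of multibreathers~\cite{Ahn}. The counting of resonances, and the single-line diagrams used in Sec.~\ref{sec:action}, come from Ref.~\cite{Basko}. The main difficulty is uniformity. An infinite chain contains every finite pattern of disorder, and a single pattern with a vanishing coupling would cut the current. One must therefore find suitable resonances in an arbitrary environment, and bound their strength from below in orders as high as $1/\rho$.

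Secs.~\ref{sec:model} and~\ref{sec:results} state the model and the results, and Sec.~\ref{sec:picture} explains the mechanism. Sec.~\ref{sec:pert} sets up the perturbation theory. Solutions carrying action and energy are constructed in Secs.~\ref{sec:action} and~\ref{sec:energy}. The upper bounds are proven in Sec.~\ref{sec:breaks}.

\section{Model and assumptions}\label{sec:model}

We use units in which the disorder width and the nonlinear coupling constant are equal to one:
\begin{equation}\label{DNLS}
i\dot\psi_n=\omega_n\psi_n-\tau(\psi_{n-1}+\psi_{n+1})+|\psi_n|^2\psi_n,
\qquad n\in\Z,\qquad|\omega_n|\leqslant1/2.
\end{equation}
The words ``almost surely'' refer to independent $\omega_n$, uniform on $[-1/2,1/2]$. With $\psi_n=\sqrt{I_n}\,e^{-i\phi_n}$, the Hamiltonian is $H=H_0+V$, where
\begin{equation}
H_0=\sum_n\left(\omega_nI_n+\frac{I_n^2}2\right),\qquad
V=-2\tau\sum_b\sqrt{I_bI_{b+1}}\cos(\phi_b-\phi_{b+1}).
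\end{equation}
The bond $b$ joins the sites $b$ and $b+1$. The currents of action (norm) and energy through it are
\begin{equation}
J^I_b=2\tau\Im(\psi_b^*\psi_{b+1}),\qquad
J^H_b=-2\tau\Re(\dot\psi_b\psi_{b+1}^*).
\end{equation}
They are the rates of decrease of $\sum_{n\leqslant b}I_n$ and of $H_{\leqslant b}$, the sum of the terms of $H$ that involve only sites $n\leqslant b$. A bar over a current denotes its average over a period.

Weak nonlinearity is expressed by the condition
\begin{equation}\label{weak}
|\psi_n(t)|^2\leqslant\rho\qquad\text{for all }n\text{ and }t.
\end{equation}
We define the \emph{critical currents} by
\begin{equation}
J_c^{I,H}=\sup\,\limsup_{t_0\to\infty}\left|\frac1{t_0}\int_0^{t_0}J_b^{I,H}\,dt\right|,
\end{equation}
where the supremum is over all solutions satisfying~(\ref{weak}). By the conservation laws, they do not depend on~$b$.

Throughout, $\rho\leqslant\rho_0$, where $\rho_0$ is a small absolute constant. The letters $c$ and $C$ denote small and large absolute constants, whose values may change from line to line.

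\section{Main results}\label{sec:results}

\begin{theorem}[Action current]\label{th:action}
There is an absolute constant $A$ such that the following holds for $0<\tau\leqslant\rho^A$.

(a) For every sequence $\{\omega_n\}$ and every real $J$ with $|J|\leqslant\tau^{300/\rho}$, Eq.~(\ref{DNLS}) has a time-periodic solution with $\rho/8\leqslant|\psi_n(t)|^2\leqslant\rho$ and $\bar J^I_b=\bar J^H_b=J$ on every bond.

(b) Almost surely, $J_c^I\leqslant\tau^{1/(50\rho)}$.
\end{theorem}

\begin{theorem}[Energy current]\label{th:energy}
(a) There is $\tau_0(\rho)>0$ such that the following holds for $0<\tau\leqslant\tau_0(\rho)$. For every sequence $\{\omega_n\}$ and every real $J$ with $|J|\leqslant\tau^{30\ln(1/\rho)}$, Eq.~(\ref{DNLS}) has a time-periodic solution with $\rho/8\leqslant|\psi_n(t)|^2\leqslant\rho$, $\bar J_b^I=0$ and $\bar J^H_b=J$ on every bond.

(b) Almost surely, $J_c^H\leqslant\tau^{\frac14\ln(1/\rho)}$ for $0<\tau\leqslant\rho^A$.
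\end{theorem}

Thus, almost surely and up to absolute constant factors,
\begin{align}
\ln\frac1{J_c^I}&\asymp\frac1\rho\,\ln\frac1\tau&&(\tau\leqslant\rho^A),\label{lawI}\\
\ln\frac1{J_c^H}&\asymp\ln\frac1\rho\,\ln\frac1\tau&&(\tau\to0).\label{lawH}
\end{align}
The substance of the theorems is in parts~(a). They show that localization fails for arbitrarily small $\rho$, on an infinite chain and at infinite times. Parts~(b) use the standard method of normal forms and serve to show that parts~(a) are sharp.

\section{Qualitative picture}\label{sec:picture}

Nothing in this section is used in the proofs.

\subsection{Search for resonances}\label{sec:search}

A solution $\psi_n\propto e^{-i\Omega t}$ satisfying~(\ref{weak}) carries no current. Indeed, almost surely there are arbitrarily long segments on which $|\omega_n-\Omega|\geqslant1/4$. On such a segment $|\psi_n|\leqslant16\tau\max|\psi_{n\pm1}|$, so the solution decays exponentially towards the middle. The current is the same on all bonds, and so it vanishes.

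We therefore let each oscillator run at its own frequency $\Omega_n$, which can be chosen in a window of width $\sim\rho$ above $\omega_n$. A process that moves $\kappa_b$ units of action across each bond $b$ is resonant if $\sum_b\kappa_b(\Omega_b-\Omega_{b+1})=0$. Its phase can then lock, and the process supports a steady flux, as a Josephson junction does.

Suppose that the same flux passes through each member of a family $\{\kappa^j\}$ of resonances. Action does not accumulate on any site provided that $\sum_j\kappa_b^j$ is independent of~$b$. If this sum is 1, action flows along the chain. If it is 0, energy alone can flow.

A segment of $\ell$ bonds has $2^\ell$ frequency combinations. Hence it always has one smaller than $\rho$ once $\ell\sim\ln(1/\rho)$. This gives the exponent in Eq.~(\ref{lawH}).

Such combinations need not move action across a given bond. Consider a step, with $\omega_n\approx1/2$ on the left and $\omega_n\approx-1/2$ on the right. Crossing it releases a frequency of about 1, and every other hop absorbs only about~$\rho$. This takes $\sim1/\rho$ hops and gives the exponent in Eq.~(\ref{lawI}). We will show that no pattern of disorder is worse than the step by more than a constant factor.

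\subsection{Various remarks}

\subsubsection{On the relation to the thermal conductivity}

Eq.~(\ref{Basko}) describes typical thermal states, while our theorems describe the extreme states allowed by~(\ref{weak}). The theorems neither prove nor disprove Eq.~(\ref{Basko}). Our solutions are exceptional with respect to the Gibbs measure, and we do not study their stability.

For $\tau\leqslant\rho^A$, Eq.~(\ref{Basko}) reads $\ln(1/\sigma)\asymp\ln^2(1/\tau)\ln(1/\rho)$. As $\tau\to0$ at fixed $\rho$, both critical currents are thus larger than $\sigma$ by more than any power of $1/\tau$. At $\tau=\rho^A$, in contrast, $J_c^I$ is far smaller than~$\sigma$.

\subsubsection{On local integrals of motion}

Rigorous bounds on transport usually rest on a representation $J_b=dU/dt+G$, with $G$ small~\cite{Huveneers,DH,DHP}. For the linear chain one can take $G=0$. Let $U$ be any function bounded on the set~(\ref{weak}). Averaging over our solutions gives $\sup|G|\geqslant\tau^{300/\rho}$ for the action and $\sup|G|\geqslant\tau^{30\ln(1/\rho)}$ for the energy. Thus no bounded dressing turns the action or the energy of a half-chain into an integral of motion. Moreover, an energy bound as small as~(\ref{Basko}) cannot hold uniformly on the set~(\ref{weak}).

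\subsubsection{On the smallness of the tunneling}

Theorem~\ref{th:action} holds in a polynomial range of $\tau$ and $\rho$. The threshold $\tau_0(\rho)$ in Theorem~\ref{th:energy}(a) comes from a compactness argument and is not estimated. The case of fixed $\tau$ and $\rho\to0$ is not covered.

\section{Perturbation theory}\label{sec:pert}

\subsection{Definitions}

Consider a finite chain. Choose frequencies $\Omega_n\in F\Z$, with $0<F\leqslant1$, such that
\begin{equation}\label{window}
a_n\equiv\Omega_n-\omega_n\in[\rho/4,3\rho/4],
\end{equation}
and put $d_b=\Omega_b-\Omega_{b+1}$. A \emph{vertex} is a pair $v=(b,\sigma)$ with $\sigma=\pm1$. To each vertex we assign a variable $z_v$. For a monomial $z^\alpha$ of order $|\alpha|$, define
\begin{equation}
\kappa_b(\alpha)=\alpha_{b,+}-\alpha_{b,-},\qquad
s(\alpha)=\kappa(\alpha)\cdot d,\qquad
\D z^\alpha=is(\alpha)z^\alpha.
\end{equation}
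A monomial, or an integer vector $\kappa$, is \emph{resonant} if $\kappa\cdot d=0$. The brackets $\langle\cdot\rangle$ denote the projection on resonant monomials.

A monomial is \emph{connected} if its bonds form an interval. There are at most $4^{k+1}$ connected monomials of order at most $k$ with a given leftmost bond. Indeed, the generating function per bond, $(1-t)^{-2}-1$, equals $7/9$ at $t=1/4$.

The \emph{hull} of $\kappa\neq0$ is the smallest interval of bonds containing its support. The \emph{order} $N(\kappa)$ is $\sum_b|\kappa_b|$ plus twice the number of zeros in the hull. It is the least order of a connected monomial with $\kappa(\alpha)=\kappa$, and that monomial is unique.

Set
\begin{equation}
\Psi_n^\sigma=\sqrt{a_n+p_n}\,e^{i\sigma q_n},\qquad
V=-\sum_{b,\sigma}z_{b,\sigma}\Psi_b^\sigma\Psi_{b+1}^{-\sigma}.
\end{equation}
We seek power series $u=(p,q)$ and $f$ in $z$, without constant terms, such that
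\begin{equation}\label{LS}
\D q=p+V_p,\qquad\D p=-V_q+f,\qquad\langle q\rangle=0,\qquad f=\langle f\rangle.
\end{equation}
Subscripts on $V$ denote derivatives. These equations have a unique solution, found order by order, with $f=\langle V_q\rangle$ and $\langle p\rangle=-\langle V_p\rangle$. In particular, a term $\mathcal{A}p_n+\mathcal{B}q_n$ in $V$, with coefficients of frequency $s\neq0$, produces the response
\begin{equation}\label{response}
p_n=i\mathcal{B}/s,\qquad q_n=\mathcal{B}/s^2-i\mathcal{A}/s.
\end{equation}
Setting $z_{b,\pm}=0$ cuts the chain in two. Hence every monomial in $u_n$ is connected and touches the site~$n$.

The effective function of the phases is
\begin{equation}
W=\Bigl\langle\sum_n\bigl(p_n^2/2-p_n\D q_n\bigr)+V\Bigr\rangle=\sum_\alpha W_\alpha z^\alpha.
\end{equation}
By Eq.~(\ref{LS}), this expression is stationary in $p$ and $q$. Therefore
\begin{equation}\label{dW}
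z_{b,\sigma}\frac{\partial W}{\partial z_{b,\sigma}}
=-\bigl\langle z_{b,\sigma}\Psi_b^\sigma\Psi_{b+1}^{-\sigma}\bigr\rangle,
\end{equation}
and $W$ contains only connected resonant monomials.

\subsection{Convergence}

Let $\|u\|_R=\sup_n\sum_\alpha|u_{n,\alpha}|R^{|\alpha|}$, the supremum being taken over both components.

\begin{lemma}\label{lem:conv}
Let $N\geqslant1$ and $0<\gamma\leqslant1$. Suppose that $|s(\alpha)|\geqslant\gamma\,8^{-|\alpha|}$ for every connected monomial with $|\alpha|<N$ and $\kappa(\alpha)\neq0$. Then
\begin{equation}\label{radius}
\|u\|_R\leqslant\rho/8\qquad\text{for}\qquad R=c\,(\rho\gamma/N)^CF^{4/N}.
\end{equation}
This holds for any length of the chain, any $a_n\in[\rho/4,3\rho/4]$, and any $d_b\in F\Z$.
\end{lemma}

The proof is given in~\ref{app:conv}. The point is that $F$ enters only through $F^{4/N}$, so it may be exponentially small in $N$ at no cost. From Eqs.~(\ref{radius}) and~(\ref{dW}) we obtain
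\begin{equation}\label{coeff}
\|\Psi^\sigma\|_R\leqslant2\sqrt\rho,\qquad|W_\alpha|\leqslant R^{-|\alpha|}.
\end{equation}

For $\tau\leqslant R$ and real phases $\theta_n$, substitute
\begin{equation}
z_{b,\sigma}=\tau e^{i\sigma(x_b+d_bt)},\qquad x_b=\theta_b-\theta_{b+1}.
\end{equation}
Then $p$ and $q$ are real functions of period $2\pi/F$, and $\D=d/dt$. The functions
\[
I_n=a_n+p_n\in[\rho/8,\rho],\qquad\phi_n=\Omega_nt+\theta_n+q_n
\]
obey Hamilton's equations, except that a constant source $f_n$ is added to $\dot I_n$. The series $W$ becomes a real function $W(x)$. Eq.~(\ref{dW}) gives
\begin{equation}\label{JI}
\bar J_b^I=\partial W/\partial x_b,\qquad f_n=\bar J^I_n-\bar J^I_{n-1}.
\end{equation}
The source on site $k$ supplies energy at the rate $f_k\dot\phi_k$. So at any site with $f_n=0$,
\begin{equation}\label{JH}
\bar J^H_n=\sum_{k\leqslant n}f_k\Omega_k=\Omega_n\bar J_n^I+\sum_{b<n}d_b\bar J_b^I.
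\end{equation}

\subsection{Phase locking}

Now let the frequencies be given on the infinite chain. Let $\kappa^j$, $j\in\Z$, be resonant vectors such that both ends of the hull increase strictly with $j$, and
\begin{equation}\label{Kirchhoff}
\sum_j\kappa_b^j=Q\quad\text{for all }b.
\end{equation}
Define
\begin{equation}\label{Edef}
\E=Q\,\Omega_n+\sum_j\sum_{b<n}\kappa_b^jd_b.
\end{equation}
Only finitely many $j$ contribute, and the value does not depend on~$n$. Let $\Lambda_L$ be the shortest chain containing the hulls of $\kappa^{-L},\ldots,\kappa^L$.

\begin{lemma}\label{lem:lock}
Let $J_*>0$, and suppose that $\|u\|_\tau\leqslant\rho/8$ on every $\Lambda_L$. Suppose also that for every $L$ and $|j|\leqslant L$ there are a real vector $\xi^j$ and a complex number $w_j$ such that $\xi^j\cdot\kappa^i=\delta_{ij}$, $|w_j|\geqslant J_*$, and
\begin{equation}\label{dominance}
\left|\xi^j\cdot\nabla W(x)+2\Im\bigl(w_je^{i\kappa^j\cdot x}\bigr)\right|<|w_j|
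\quad\text{for all }x.
\end{equation}
Then for every $|J|\leqslant J_*$, Eq.~(\ref{DNLS}) has a periodic solution on the infinite chain with $\rho/8\leqslant|\psi_n|^2\leqslant\rho$, $\bar J^I=QJ$ and $\bar J^H=\E J$.
\end{lemma}

\begin{proof}
On $\Lambda_L$ put $y_j=\kappa^j\cdot x+\arg w_j$. We minimize $\Phi=W-J\sum_jy_j$ over the set where $\pi/2\leqslant y_j\leqslant3\pi/2$ for all $|j|\leqslant L$. This set is nonempty because the $\kappa^j$ are independent. It is compact modulo shifts by $2\pi k$, where $k$ is an integer vector orthogonal to all $\kappa^j$. These shifts preserve $\Phi$, so a minimum exists.

Motion along $\xi^j$ changes $y_j$ and no other $y_i$. By~(\ref{dominance}), the derivative of $\Phi$ along $\xi^j$ is positive at $y_j=3\pi/2$ and negative at $y_j=\pi/2$. Hence the minimum is interior, and there
\[
\bar J_b^I=\frac{\partial W}{\partial x_b}=J\sum_{|j|\leqslant L}\kappa_b^j.
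\]
On any fixed segment this equals $QJ$ once $L$ is large. By Eqs.~(\ref{JI}) and~(\ref{JH}), the sources vanish on that segment, and $\bar J^H=\E J$.

All these solutions have the same period. On a fixed segment they have uniformly bounded first and second derivatives. A diagonal subsequence therefore converges to the required solution as $L\to\infty$.
\end{proof}

To choose the frequencies we will use the local lemma~\cite{ErdosLovasz} in the following form. Suppose that each event of a family has probability at most $P$, and is independent of the collection of all but $m$ of the others, where $4Pm\leqslant1$. Then any finite subfamily can be avoided. If each event depends on finitely many variables with finitely many values, the whole family can be avoided, by compactness.

\section{Action current}\label{sec:action}

This section proves Theorem~\ref{th:action}(a).

\subsection{Choice of the resonances}

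Put $G=\lceil24/\rho\rceil$, $\ell=3G$ and $N=3\ell$. Divide the bonds into blocks $B_i=\{i\ell,\ldots,(i+1)\ell-1\}$, and each block into $G$ groups of three consecutive bonds. In each group the three bonds will receive the colors $0,1,2$ in some order. Let $\sigma_b^r=-1$ if $b$ has the color $r$, and $\sigma_b^r=1$ otherwise. Define
\begin{equation}
\kappa_b^j=\sigma_b^r\quad\text{for }b\in B_{j+r},\quad r=0,1,2,
\end{equation}
and $\kappa^j_b=0$ elsewhere. Each $\kappa^j$ has entries $\pm1$ on $N$ consecutive bonds. Since $\sum_r\sigma_b^r=1$, Eq.~(\ref{Kirchhoff}) holds with $Q=1$.

Write $X_i=\Omega_{i\ell}$ and $S_{i,r}=\sum_{b\in B_i}\sigma_b^rd_b$. These quantities obey $\sum_rS_{i,r}=X_i-X_{i+1}$. We introduce auxiliary parameters $E_i$ and impose
\begin{equation}\label{constraints}
S_{i,0}=E_i-X_{i+1},\qquad
S_{i,1}=X_i-E_{i-1}-E_i+\E,\qquad
S_{i,2}=E_{i-1}-\E,
\end{equation}
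with $\E=1$. Then
\[
\kappa^j\cdot d=S_{j,0}+S_{j+1,1}+S_{j+2,2}=0.
\]
The expression~(\ref{Edef}), evaluated at $n=i\ell$, is $X_i+S_{i-2,0}+S_{i-1,0}+S_{i-1,1}=\E$, in agreement with the notation.

We now show that the constraints can be met for arbitrary disorder. Start from $\Omega_n=\omega_n+\rho/2$ and $E_i=0$. Let $Y_r$ be the sum of $d_b$ over the bonds of color $r$ in the block $B_i$, so that $S_{i,r}=X_i-X_{i+1}-2Y_r$.

Color the groups one after another. In each group, give the largest $d_b$ to the color with the smallest current sum, and the smallest $d_b$ to the color with the largest. Since $|d_b|\leqslant1$, the three sums never differ by more than~2. Their total is at most 1 in modulus, so $|Y_r|\leqslant5/3$ at the end.

The values of $Y_r$ required by Eq.~(\ref{constraints}) have the same total and are at most 1 in modulus. The corrections $\delta Y_r$ therefore sum to zero and obey $|\delta Y_r|\leqslant8/3$. In a group with successive colors $r_1,r_2,r_3$, shift the two interior frequencies by $-\delta Y_{r_1}/G$ and $\delta Y_{r_3}/G$. This changes the $d_b$ of color $r$ by $\delta Y_r/G$. Doing so in every group solves Eq.~(\ref{constraints}) with $|a_n-\rho/2|\leqslant\rho/8$. We call this solution the base point.

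\subsection{Choice of the frequencies}

As free parameters we take all the $E_i$, and all the $\Omega_n$ except the two interior ones in the first group of each block. Eq.~(\ref{constraints}) expresses those two as linear forms in nearby free parameters and in $\E$, with coefficients in $\frac12\Z$. If every free parameter is within $\eta=\rho/(8N)$ of its base value, Eq.~(\ref{window}) holds.

Suppose that $\kappa\cdot d$ does not depend on the free parameters. At fixed $X$ and $E$, the $d_b$ in a block are constrained only through the three color sums. Hence $\kappa=\sum_r\lambda_{i,r}\sigma^r$ on $B_i$. The coefficients of $X_{i+1}$ and $E_i$ in $\sum\lambda_{i,r}S_{i,r}$ must vanish, which gives $\lambda_{i,0}=\lambda_{i+1,1}=\lambda_{i+2,2}$. So $\kappa$ is a linear combination of the $\kappa^j$.

A combination of two or more $\kappa^j$ has a hull of at least $4\ell$ bonds. It follows that $\kappa\cdot d$ is nonconstant for each of the following nonzero integer vectors:
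\begin{itemize}
\item those with a hull shorter than $N$;
\item those of order less than $4\ell$, other than $\pm\kappa^j$.
\end{itemize}

For an interior site $n$ of the hull of $\kappa^j$, put $s_n=\sum_{b<n}\kappa_b^jd_b$. Define an \emph{auxiliary chain} by keeping the sites from $n-1$ to the last but one site of the hull, and replacing $d_{n-1}$ by $\kappa^j_{n-1}s_n$. Let $\gamma$ be a power of 2 in $[\rho^4/2,\rho^4]$, and let $F=\gamma\,8^{-4\ell}$. We require:
\begin{enumerate}
\item[(D1)] $|s(\alpha)|\geqslant\gamma\,8^{-|\alpha|}$ for all connected monomials with $|\alpha|<4\ell$ and $\kappa(\alpha)\neq0,\pm\kappa^j$;
\item[(D2)] the same bound on every auxiliary chain, for all connected monomials with $|\alpha|<4\ell$ and $\kappa(\alpha)\neq0$;
\item[(D3)] $|a_n+\kappa_n^js_n|\geqslant\gamma$ for every $j$ and every interior site $n$ of the hull of $\kappa^j$.
\end{enumerate}

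The functions in (D1) are nonconstant, as just shown. So are those in (D2), since each has the form $\kappa\cdot d$ on the original chain, with a hull shorter than~$N$.

If the function in (D3) is constant, the linear form $\Omega_n+\kappa_n^js_n$ is a multiple of $\E$. A common shift of all $\Omega_n$, all $E_i$ and $\E$ preserves Eq.~(\ref{constraints}) and $s_n$, so this multiple is $\E$ itself. The function then equals $1-\omega_n\geqslant1/2$, and (D3) holds automatically.

Choose the free parameters independently and uniformly among the points of $2F\Z$ within $\eta$ of their base values. Then all $\Omega_n\in F\Z$. A nonconstant affine function with coefficients in $\frac12\Z$ has modulus below $t\geqslant F$ with probability at most $6t/\eta$.

Let the $j$th bad event be the failure of (D1) for a monomial starting in $B_j$, or of (D2) or (D3) for $\kappa^j$. In (D2) we need only count monomials containing the modified bond. Since $\sum_{k\geqslant1}4^{k+1}8^{-k}=4$, the probability of this event is at most $CN\gamma/\eta\leqslant C\rho$. It is independent of all the bad events whose index differs from $j$ by more than~6. The local lemma gives frequencies satisfying (D1)--(D3) on the whole chain.

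Lemma~\ref{lem:conv} now applies to every finite segment and to every auxiliary chain. Because $N\leqslant C/\rho$ and $F^{4/N}\geqslant c\gamma^2$, we may take $R=\rho^{C_1}$, with $C_1$ any sufficiently large absolute constant.

\subsection{Strength of the coupling}

Fix $L$ and $|j|\leqslant L$, write $\kappa=\kappa^j$, and put
\begin{equation}
w_j=\sum_{\kappa(\alpha)=\kappa,\ |\alpha|<4\ell}W_\alpha\tau^{|\alpha|}.
\end{equation}

\begin{lemma}\label{lem:line}
If $\tau\leqslant R^9$, then $|w_j|\geqslant\frac12R^{N+1}\tau^N$.
\end{lemma}

\begin{proof}
Let $z^\alpha$ contribute to $w_j$, and let $e=|\alpha|-N<\ell$. Each bond of the hull occurs in $\alpha$ an odd number of times. Call it \emph{simple} if it occurs once. At most $e/2$ bonds of the hull are not simple. Removing the simple bonds cuts the chain into pieces. We first show that $W_\alpha$ is, up to a sign, a product over these pieces.

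Apply Eq.~(\ref{dW}) at the rightmost simple bond $b$. It expresses $-W_\alpha$ as a coefficient of $\Psi_b^{\kappa_b}$ in the chain to the left of $b$, times a coefficient of $\Psi_{b+1}^{-\kappa_b}$ in the chain to the right.

Let $n-1$ be the preceding simple bond. The first coefficient is linear in the variable of that bond, so it is a linear response of the piece with sites $n,\ldots,b$. The driving force is proportional to a coefficient of $\Psi_{n-1}^{\kappa_{n-1}}$ in the chain further to the left, and its frequency is $s_n$. The linearized equations involve the left part in no other way.

The response per unit force is therefore the same as in the auxiliary chain, where the force has the amplitude $\sqrt{a_{n-1}}$. Repeating the argument gives the factorization. By Eq.~(\ref{coeff}), the factor of a piece containing $k$ vertices of $\alpha$ is at most $4R^{-k-1}$ in modulus. This includes the two end pieces.

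A piece containing no vertices gives a single-site factor $\chi_n$. At the two ends of the hull, $\chi_n=\sqrt{a_n}$. In the interior, Eq.~(\ref{response}) gives
\begin{equation}
\chi_n=\frac{\kappa_{n-1}\kappa_na_n}{s_n^2}+\frac{\kappa_{n-1}+\kappa_n}{2s_n}
=\begin{cases}
(a_n+\kappa_ns_n)/s_n^2,&\kappa_{n-1}=\kappa_n,\\
-a_n/s_n^2,&\kappa_{n-1}=-\kappa_n.
\end{cases}
\end{equation}
By (D1), (D3) and $|s_n|\leqslant2N$, we have $|\chi_n|\geqslant\gamma/(4N^2)\geqslant R$. The monomial $z^{\alpha_0}$ with $e=0$ has $|W_{\alpha_0}|=\prod_n|\chi_n|\geqslant R^{N+1}$.

For $e>0$, at most $e/2$ pieces contain vertices. Together they contain at most $3e/2$ vertices and at most $e$ sites of the hull. The remaining factors are the same as for $\alpha_0$. Hence
\[
|W_\alpha/W_{\alpha_0}|\leqslant4^{e/2}R^{-2e}R^{-e}=(2/R^3)^e.
\]
The monomial $z^\alpha$ is obtained from $z^{\alpha_0}$ by inserting $e/2$ pairs $z_{b,+}z_{b,-}$, each on one of at most $2N$ bonds. The total relative correction is therefore at most
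\[
\sum_{e\geqslant2}\bigl(2\sqrt{2N}\,\tau/R^3\bigr)^e\leqslant\tfrac12.\qedhere
\]
\end{proof}

Let $\xi^j$ equal $1/2$ on one bond of color 1 and on one bond of color 2 in $B_j$, and zero elsewhere. Then $\xi^j\cdot\kappa^i=\delta_{ij}$.

By (D1), the monomials of order below $4\ell$ contribute exactly $-2\Im(w_je^{i\kappa^j\cdot x})$ to $\xi^j\cdot\nabla W$. Any other contributing monomial contains one of the two chosen bonds. By Eq.~(\ref{coeff}), all of them together contribute at most
\[
\sum_{k\geqslant4\ell}2k^2\,4^{k+1}(\tau/R)^k\leqslant(C\tau/R)^{4\ell}.
\]
For $\tau\leqslant R^9$, both this quantity and $\tau^{4\ell}$ are smaller than $\frac12R^{3\ell+1}\tau^{3\ell}$. Thus Lemma~\ref{lem:lock} applies with $J_*=\tau^{4\ell}$ and $Q=\E=1$. Since $4\ell\leqslant300/\rho$, Theorem~\ref{th:action}(a) follows for any $A\geqslant9C_1$.

\section{Energy current}\label{sec:energy}

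This section proves Theorem~\ref{th:energy}(a).

\subsection{Choice of the resonances}

Now put $\ell=\lceil2\log_2(1/\rho)\rceil$, $N=10\ell$ and $\nu=\rho/16$. Take blocks of $\ell$ bonds, separated by gaps of $3\ell$ bonds.

In one block, the $2^\ell$ subset sums of the numbers $\omega_b-\omega_{b+1}$ lie in an interval of length at most~$\ell$. Two of them therefore differ by at most $\ell/(2^\ell-1)\leqslant\nu$. Their difference defines a nonzero vector $\zeta^j$, supported in the $j$th block, with entries $0,\pm1$.

The leftmost site of $\zeta^j$ enters $\zeta^j\cdot d$ with the coefficient $\pm1$. Start from $\Omega_n=\omega_n+\rho/2$ and shift the frequency of that site by at most $\rho/8$, so that
\begin{equation}\label{gear}
\zeta^j\cdot d=\nu\qquad\text{for all }j.
\end{equation}
All the other frequencies are free parameters. Varying them within $\eta=\rho/(16\ell)$ of their base values preserves Eq.~(\ref{window}).

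The vectors
\begin{equation}
\kappa^j=\zeta^j-\zeta^{j+1}
\end{equation}
are resonant, with $N(\kappa^j)\leqslant N$, $Q=0$ and $\E=\nu$.

A form $\kappa\cdot d$ vanishes identically under~(\ref{gear}) only if $\kappa=\sum_i\lambda_i\zeta^i$ with $\sum_i\lambda_i=0$. Unless such a $\kappa$ is a multiple of one $\kappa^j$, its hull contains two gaps, and so $N(\kappa)\geqslant12\ell>N$.

\subsection{Strength of the coupling}

Let $\kappa$ be a resonant vector with entries $0,\pm1$. Its minimal monomial is the product over a set $\V(\kappa)$ of distinct vertices. This set has one vertex on each bond with $\kappa_b\neq0$, and both vertices on each zero bond of the hull. Denote the coefficient of this monomial in $W$ by $\K(\kappa)$. Because of the zero bonds, it is no longer a single product.

Substituting the iterations of Eq.~(\ref{LS}) into Eq.~(\ref{dW}) gives the usual tree expansion (cf.\ Ref.~\cite{Gallavotti}). Since no vertex is repeated, $\K(\kappa)$ is a sum over trees on $\V(\kappa)$, each counted once. A vertex $(b,\sigma)$ carries the factor $-\Psi_b^\sigma\Psi_{b+1}^{-\sigma}$. By Eq.~(\ref{response}), an edge $vv'$ carries the operator
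\begin{equation}\label{edge}
\sum_n\left[\frac1{s^2}\,\partial_{q_n}\partial'_{q_n}
+\frac is\left(\partial_{q_n}\partial'_{p_n}-\partial_{p_n}\partial'_{q_n}\right)\right].
\end{equation}
Unprimed derivatives act on the factor of $v$, and primed ones on that of $v'$. The number $s$ is the total frequency of the vertices on the side of $v$. At the end one sets $p=q=0$. Only edges between equal or adjacent bonds contribute, and the formula is valid when all their frequencies $s$ are nonzero.

A $q_n$ derivative of the factor of $v=(b,\sigma)$ gives $im_{v,n}$, where $m_{v,n}=\sigma(\delta_{n,b}-\delta_{n,b+1})$. Each $p_n$ derivative gives a factor $O(1/a_n)$. Thus, as all $a_n\to\infty$ at fixed $d$,
\begin{equation}\label{rotor}
\frac{\K(\kappa)}{\prod_{v}\bigl(-\sqrt{a_ba_{b+1}}\bigr)}\to
\hat\K_\kappa(d)\equiv\sum_{\text{trees}}\ \prod_{\text{edges}}\frac{-m_v\cdot m_{v'}}{s^2}.
\end{equation}

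\begin{lemma}\label{lem:tree}
For every nonzero $\kappa$ with entries $0,\pm1$, neither $\hat\K_\kappa$ nor any of its denominators vanishes identically on the hyperplane $\kappa\cdot d=0$.
\end{lemma}

The proof is given in~\ref{app:tree}. We use the lemma to bound $\K(\kappa^j)$ from below, uniformly in the disorder.

Clear the denominators on the left-hand side of Eq.~(\ref{rotor}) for $\kappa=\kappa^j$. They are powers of the $a_n$ and of the edge frequencies. The result is a polynomial $P_j$ in the free parameters. Its degree $D$ and its number of variables $k$ are bounded in terms of~$\rho$.

This polynomial is nonzero for every choice of the $\omega_n$. Indeed, by Lemma~\ref{lem:tree} there is a point of the hyperplane where $\hat\K$, its denominators and $\zeta^j\cdot d$ are all nonzero. Since $\hat\K$ is homogeneous, we can rescale this point to satisfy Eq.~(\ref{gear}). A large common shift of the $\Omega_n$ then makes $P_j\neq0$, by Eq.~(\ref{rotor}).

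The coefficients of $P_j$ are continuous in the $\omega_n$, and there are finitely many possible patterns $\zeta^j,\zeta^{j+1}$. By compactness, $P_j$ always has a coefficient of modulus at least $c_1(\rho)>0$.

Take $F=\nu/M$ with a large integer $M$. Choose the free parameters independently and uniformly among the points of $F\Z$ within $\eta$ of their base values. Each has at least $\eta/F$ possible values, and all $\Omega_n\in F\Z$.

Consider a polynomial of degree $D$ in one variable, with a coefficient of modulus at least $h$. By Lagrange interpolation, its modulus is below $\epsilon h$ at no more than $D$ grid points in $[-2,2]$, where $\epsilon=(F/3)^D/(D+1)$. Applying this to one variable at a time gives
\[
\mathrm{Prob}\bigl\{|P_j|<\epsilon^kc_1\bigr\}\leqslant kDF/\eta.
\]
Similarly, a form $\kappa\cdot d$ that is not identically zero vanishes with probability at most $F/\eta$.

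Each of these events, for $N(\kappa)\leqslant N$, shares parameters with a number of others that does not depend on $M$. So the local lemma applies for $M=M(\rho)$ large enough. It gives frequencies such that:
\begin{enumerate}
\item[(E1)] every resonant $\kappa$ with $N(\kappa)\leqslant N$ is a multiple of some $\kappa^j$;
\item[(E2)] $|\K(\kappa^j)|\geqslant c_0(\rho)>0$ for all $j$.
\end{enumerate}
In deducing (E2) we used that the edge frequencies are nonzero by (E1) and Lemma~\ref{lem:tree}, and that the cleared denominators are bounded above.

Lemma~\ref{lem:conv}, with its parameters $N$ and $\gamma$ set to 1, gives a radius $R(\rho)>0$. Pick a bond $b_j$ in the gap following the $j$th block. Put $\xi_b^j=d_b/\nu$ for $b\leqslant b_j$, and $\xi_b^j=0$ otherwise. Then $\xi^j\cdot\kappa^i=\delta_{ij}$.

Moreover, $\xi^j\cdot\kappa=0$ for every resonant $\kappa$ whose hull does not contain $b_j$. By (E1) and Eq.~(\ref{coeff}),
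\[
\xi^j\cdot\nabla W=-2\Im\bigl(w_je^{i\kappa^j\cdot x}\bigr)+O\bigl(\tau^{N(\kappa^j)+1}\bigr),
\qquad w_j=\K(\kappa^j)\,\tau^{N(\kappa^j)}.
\]
The implied constant depends only on $\rho$. For small enough $\tau$, Lemma~\ref{lem:lock} therefore applies with $J_*=c_0\tau^N$. It yields zero action current and any energy current up to $\nu c_0\tau^N\geqslant\tau^{N+1}$. Since $N+1\leqslant30\ln(1/\rho)$, Theorem~\ref{th:energy}(a) follows.

\section{Current through breaks}\label{sec:breaks}

This section proves parts~(b) of both theorems. Following Ref.~\cite{Basko}, we call a segment that obstructs transport a break. The estimate is a local normal form of the kind used in Refs.~\cite{BGG,WangZhang,CongShiZhang}.

Consider the sites $-N,\ldots,N+1$, with $N$ to be chosen, and write
\[
V=-\sum_b\bigl(z_{b,+}\psi_b^*\psi_{b+1}+z_{b,-}\psi_b\psi_{b+1}^*\bigr).
\]
Call a connected monomial of order at most $N$ \emph{marked} if $\kappa_0(\alpha)\neq0$ (action case), or if $\kappa(\alpha)\neq0$ (energy case). The segment is a \emph{break} if
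\begin{equation}\label{break}
\Bigl|\sum_b\kappa_b(\alpha)(\omega_b-\omega_{b+1})\Bigr|\geqslant19N\rho
\quad\text{for all marked }\alpha.
\end{equation}

In the action case take $N=\lfloor1/(25\rho)\rfloor$. Suppose that $\omega_n\geqslant1/2-\rho$ for $n\leqslant0$, and $\omega_n\leqslant-1/2+\rho$ for $n>0$. The left-hand side of~(\ref{break}) is then at least $1-2\rho-N\rho\geqslant19N\rho$.

In the energy case take $N=\lfloor\frac12\ln(1/\rho)\rfloor$. Condition~(\ref{break}) fails with probability at most $(2N+1)\,4^{N+1}\cdot38N\rho<1$.

In both cases a break has positive probability, so almost surely it occurs somewhere. We place the origin there.

For a power series in $z,\psi,\psi^*$, let $\|\cdot\|_r$ be the sum of the moduli of its terms at $|z_v|=\tau_1$ and $|\psi_n|=r$. The usual Cauchy estimates are
\begin{equation}\label{Cauchy}
\|\{g,h\}\|_{r-\delta}\leqslant\frac{\|g\|_r\|h\|_r}{\delta^2},\qquad
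\frac{\|\mathrm{ad}_\chi^k\,g\|_{r-\delta}}{k!}\leqslant
\left(\frac{C\|\chi\|_r}{\delta^2}\right)^k\|g\|_r.
\end{equation}
The bracket with $H_0$ multiplies the coefficient of $z^\alpha$ by
\[
\pm i\sum_b\kappa_b(\omega_b-\omega_{b+1}+I_b-I_{b+1}).
\]
For $r\leqslant3\sqrt\rho$, the part of this factor that depends on the actions has norm at most $18N\rho$. For marked monomials its inverse therefore has norm at most $1/\rho$.

Work modulo order $N+1$ in $z$. For $k=1,\ldots,N$, remove the marked terms of order $k$ by a Lie transformation with generator $\chi_k$. Start at $r=3\sqrt\rho$, and reduce $r$ by $\delta=\sqrt\rho/(2N)$ at each step.

Initially $\|V\|\leqslant CN\rho\tau_1$. As long as the perturbation obeys such a bound, $\|\chi_k\|\leqslant CN\tau_1$. Choose $\tau_1=c\rho N^{-4}$. By Eq.~(\ref{Cauchy}), each step then multiplies the norm of the perturbation by at most $1+1/N$, so the bound persists. We arrive at a normal form $Z$ with no marked terms. All its monomials are connected and involve only the sites that they touch.

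In the action case let $K=\sum_{n\leqslant0}I_n$. In the energy case $Z$ depends only on the actions, and we let $K$ be the sum of its terms that lie in $n\leqslant0$. In both cases $\{K,Z\}=0$.

Undo the transformations on $K$ and truncate at order $N$. By Eq.~(\ref{Cauchy}), the result $\tilde K$ satisfies $\|\tilde K\|_{2\sqrt\rho}\leqslant CN\rho$. Its bracket with the Hamiltonian of the segment has only terms of order $N+1$, with norm at most 1 at $r=\sqrt\rho$. At $z_v=\tau$ and on the set~(\ref{weak}), this bracket is thus at most $(\tau/\tau_1)^{N+1}$.

At $z_{0,\pm}=0$ the segment splits in two, and $\tilde K$ becomes the bare action or energy of the left half. Let $U$ be the difference between $\tilde K$ and this bare quantity. Every monomial of $U$ is connected and contains the bond~0. So $U$ involves only the sites $-N+1,\ldots,N$, and its bracket with $H$ is the same in the segment as in the infinite chain. Consequently,
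\[
\bigl|J_0-dU/dt\bigr|\leqslant(\tau/\tau_1)^{N+1}
\]
for the corresponding current $J_0$, along every solution satisfying~(\ref{weak}).

The function $U$ is bounded and $\tau_1\geqslant\rho^6$. Averaging in time gives $J_c\leqslant\tau^{(N+1)/2}$ for $\tau\leqslant\rho^{12}$. With the two choices of $N$, these are Theorems~\ref{th:action}(b) and~\ref{th:energy}(b).

\appendix

\section{Convergence of the perturbation series}\label{app:conv}

We prove Lemma~\ref{lem:conv}. The reduction of the linearized equations to triangular form is standard in KAM theory~\cite{LGJV}. Estimating a formal series by doubling its order follows Ref.~\cite{Bustamante}. Here these tools must give bounds that do not depend on the length of the chain.

Call a vector or matrix of series \emph{local} if each nonconstant monomial of an entry is connected and touches the sites labeling that entry. Constant terms of local matrices must be diagonal. Locality is preserved by products, transposition and Neumann series, and all the objects below are local. The norm of a matrix is the larger of its maximal row sum and its maximal column sum.

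The derivative $\partial_m=\partial/\partial\theta_m$ multiplies $z^\alpha$ by $i(\kappa_m-\kappa_{m-1})$. For a local vector $y$, write $\partial y$ for the matrix $(\partial_my_n)$. If $y$ is homogeneous of order $j$, then $\|\partial y\|\leqslant Cj^2\|y\|$. Hence, if $y$ contains only orders $j\geqslant k\geqslant1$ and $\|y\|_R\leqslant C$, then
\begin{equation}\label{shrink}
\|y\|_{\lambda R}+\|\partial y\|_{\lambda R}\leqslant(C\lambda)^k\qquad(\lambda\leqslant c).
\end{equation}
We always assume $R\leqslant c\rho^2$. For $\|u\|_R\leqslant\rho/8$, the derivatives of $V$ in $(p,q)$ of orders one to three are then bounded by a small constant.

\medskip\noindent\emph{One step.}
Let $k\leqslant N$, $K>k$ and $0<\mu\leqslant1$. Suppose that the part $\bar u$ of $u$ of order below $k$ satisfies $\|\bar u\|_R\leqslant\rho/8$. Suppose also that every connected monomial of order below $K$ has $s=0$ or $|s|\geqslant\mu$. We claim that the part of $u$ of order below $K$ satisfies the same bound at the radius $\lambda R$, where
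\begin{equation}\label{lambda}
\lambda=c\,(\rho\mu^4)^{1/k}.
\end{equation}
From now on, norms are taken at any radius up to $\lambda R$, and $\eta=(C\lambda)^k$.

Let $\bar f$ be the part of $f$ of order below $k$. The pair $\bar u,\bar f$ solves Eq.~(\ref{LS}) up to a residual of order at least $k$. By~(\ref{shrink}), the residual and its $\theta$ derivative have norms at most $\eta$. By the hypothesis of the lemma, resonant connected monomials of order below $k$ have $\kappa=0$. Hence $\partial\bar f=0$.

Put $U=1+\partial\bar q$ and $P=\partial\bar p$. Evaluate $S=V_{pq}$, $T=1+V_{pp}$ and $Y=V_{qq}$ at $\bar u$. Since $V$ depends on $q$ and $\theta$ only through $q+\theta$, differentiation in $\theta$ gives
\begin{equation}\label{tangent}
\D U=SU+TP+e_1,\qquad\D P=-YU-S^{\mathsf T}P+e_2.
\end{equation}
Here $e_1$ and $e_2$ have order at least $k$ and norm at most $\eta$. The matrices $U-1$, $P$ and $T-1$ are small.

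Let $\Xi=U^{\mathsf T}P-P^{\mathsf T}U$. Eq.~(\ref{tangent}) shows that $\D\Xi$ has order at least $k$. So below order $k$, the matrix $\Xi$ can contain only monomials with $\kappa=0$. But
\[
\Xi_{mm'}=\partial_{m'}\bar p_m-\partial_m\bar p_{m'}
+\sum_n\bigl[\partial_m(\bar q_n\partial_{m'}\bar p_n)-\partial_{m'}(\bar q_n\partial_m\bar p_n)\bigr]
\]
is a sum of $\theta$ derivatives and has no such monomials. Thus $\Xi$ has order at least $k$. It is bounded at the radius $cR$, so $\|\Xi\|\leqslant\eta$.

Let $\delta u$ and $\delta f$ collect the orders $k,\ldots,K-1$ of $u$ and $f$. All equations below hold modulo order $K$. As long as $\|\delta u\|\leqslant\rho/16$, we have
\[
\D\,\delta q=S\,\delta q+T\,\delta p+g_1,\qquad
\D\,\delta p=-Y\delta q-S^{\mathsf T}\delta p+\delta f+g_2,
\]
with $\|g_{1,2}\|\leqslant\eta+C\|\delta u\|^2$. Introduce the variables
\[
y_1=U^{-1}\delta q,\qquad y_2=U^{\mathsf T}\delta p-P^{\mathsf T}\delta q,
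\]
so that $\delta p=Py_1+(U^{\mathsf T})^{-1}(y_2-\Xi y_1)$. Using Eq.~(\ref{tangent}), we find
\begin{equation}\label{triangular}
\D y_2=U^{\mathsf T}\delta f+h_2,\qquad
\D y_1=\Gamma y_2+h_1,\qquad
\Gamma=U^{-1}T(U^{\mathsf T})^{-1},
\end{equation}
where
\[
h_1=U^{-1}(g_1-e_1y_1)-\Gamma\,\Xi\,y_1,\qquad
h_2=U^{\mathsf T}g_2-P^{\mathsf T}g_1+e_1^{\mathsf T}\delta p-e_2^{\mathsf T}\delta q.
\]
We have $\|\Gamma-1\|\leqslant1/2$ and $\|h_{1,2}\|\leqslant h\equiv C(\eta+\eta\|\delta u\|+\|\delta u\|^2)$.

Since $\langle U\rangle=1$, the resonant part of the first equation in~(\ref{triangular}) gives $\delta f=-\langle h_2\rangle$. Its nonresonant part gives $\|y_2-\langle y_2\rangle\|\leqslant Ch/\mu$.

The resonant part of the second equation determines $\langle y_2\rangle$, because $\langle\Gamma\rangle$ is invertible. Hence $\|y_2\|\leqslant Ch/\mu$. Its nonresonant part gives $\|y_1-\langle y_1\rangle\|\leqslant Ch/\mu^2$. Finally, the condition $\langle Uy_1\rangle=0$ determines $\langle y_1\rangle$, with the same bound. Altogether,
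\begin{equation}\label{bootstrap}
\|\delta u\|\leqslant C\mu^{-2}\bigl(\eta+\eta\|\delta u\|+\|\delta u\|^2\bigr).
\end{equation}

Put $\epsilon=c\rho\mu^2$. If the constant in Eq.~(\ref{lambda}) is small enough, Eq.~(\ref{bootstrap}) excludes $\|\delta u\|=\epsilon$. The norm of the polynomial $\delta u$ is continuous in the radius and vanishes at radius zero. Hence it stays below $\epsilon\leqslant\rho/16$ up to the radius $\lambda R$. Since also $\|\bar u\|_{\lambda R}\leqslant\lambda\rho/8\leqslant\rho/16$, the claim follows.

\medskip\noindent\emph{Iteration.}
Start from $k=1$, $\bar u=0$ and $R=c\rho^2$. While $k<N$, apply the step with $K=\min(2k,N)$ and $\mu=\gamma\,8^{-2k}$. Each such step has $\lambda\geqslant c(\rho\gamma^4)^{1/k}$. There are at most $1+\log_2N$ of them, so together they reduce the radius by a factor no smaller than $cN^{-C}(\rho\gamma^4)^2$.

Finally, apply the step with $k=N$, $\mu=F$ and arbitrary $K$. It costs a factor $c(\rho F^4)^{1/N}$, independently of $K$. This proves Eq.~(\ref{radius}).

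\section{Absence of cancellations in the sum over trees}\label{app:tree}

We prove Lemma~\ref{lem:tree}. Cutting an edge of a contributing tree splits $\V=\V(\kappa)$ into two sets $\V_1$ and $\V_2$, each occupying an interval of bonds. Write $\kappa(\V_1)$ for the vector of the product of the vertices in $\V_1$. The frequency of the edge is $s=\kappa(\V_1)\cdot d$.

First, $\kappa(\V_1)$ is not a multiple of $\kappa$. Otherwise, inspection of the first bond shows that the multiple is 0 or 1. Exchanging the two sets if necessary, we may assume $\kappa(\V_1)=\kappa$. Then $\V_1$ contains the vertices on the first and last bonds, so it meets every bond of the hull. On a zero bond it must contain both vertices. Hence $\V_1=\V$, a contradiction. This proves the statement about the denominators.

For $\hat\K_\kappa$ itself we use induction on the number of zeros in the hull. If there are none, the only tree is a path, and $\hat\K_\kappa=\prod_n\kappa_{n-1}\kappa_n/s_n^2\neq0$.

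Otherwise choose a zero bond $b$ and a sign $\sigma$. Let $\kappa'$ equal $\kappa$ to the left of $b$, $\sigma$ at $b$, and zero to the right of $b$. Put $\kappa''=\kappa-\kappa'$. Both vectors have fewer zeros in their hulls than $\kappa$. The set $\V$ is the disjoint union of $\V'=\V(\kappa')$ and $\V''=\V(\kappa'')$. We compute the double pole of $\hat\K_\kappa$ at $s'\equiv\kappa'\cdot d=0$.

Suppose that the frequency of some edge vanishes identically on $\kappa'\cdot d=\kappa''\cdot d=0$. Then $\kappa(\V_1)=\lambda'\kappa'+\lambda''\kappa''$. The first and last bonds show that $\lambda',\lambda''\in\{0,1\}$, and $\lambda'\neq\lambda''$ by the argument above. So we may assume $\kappa(\V_1)=\kappa'$ and $\kappa(\V_2)=\kappa''$. Since both sets occupy intervals, $\V_1\supset\V'$ and $\V_2\supset\V''$. The splitting is therefore exactly $\V'\cup\V''$.

The singular trees thus consist of a tree on $\V'$, a tree on $\V''$, and one edge joining them. At $s'=0$ the frequencies of the other edges coincide, up to a sign, with those in the two separate trees. Summing over the ends of the joining edge gives
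\[
\lim_{s'\to0}(s')^2\,\hat\K_\kappa=-(m'\cdot m'')\,\hat\K_{\kappa'}\hat\K_{\kappa''},
\qquad m'=\sum_{v\in\V'}m_v,\quad m''=\sum_{v\in\V''}m_v.
\]
Direct evaluation gives
\[
m'\cdot m''=-2+\sigma(\kappa_{b-1}-\kappa_{b+1}),
\]
which is nonzero for at least one choice of $\sigma$.

The subspace $\kappa'\cdot d=\kappa''\cdot d=0$ projects onto the whole resonance hyperplane of $\kappa'$, and onto that of $\kappa''$. By the induction hypothesis, neither $\hat\K_{\kappa'}$ nor $\hat\K_{\kappa''}$ vanishes identically on it. So $\hat\K_\kappa$ has a nonzero double pole, and the lemma follows.

\begin{thebibliography}{99}

\bibitem{Anderson} P.~W. Anderson, Phys. Rev. 109 (1958) 1492.

\bibitem{KunzSouillard} H. Kunz, B. Souillard, Commun. Math. Phys. 78 (1980) 201.

\bibitem{Basko} D.~M. Basko, Ann. Phys. 326 (2011) 1577; arXiv:1005.5033.

\bibitem{Oganesyan} V. Oganesyan, A. Pal, D.~A. Huse, Phys. Rev. B 80 (2009) 115104.

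\bibitem{Kumar} M. Kumar, A. Kundu, M. Kulkarni, D.~A. Huse, A. Dhar, Phys. Rev. E 102 (2020) 022130.

\bibitem{BFG} G. Benettin, J. Fr\"ohlich, A. Giorgilli, Commun. Math. Phys. 119 (1988) 95.

\bibitem{WangZhang} W.-M. Wang, Z. Zhang, J. Stat. Phys. 134 (2009) 953.

\bibitem{CongShiZhang} H. Cong, Y. Shi, Z. Zhang, J. Stat. Phys. 182 (2021) 10.

\bibitem{Mi} L. Mi, Y. Sun, P. Wang, J. Zhao, arXiv:2612.26818.

\bibitem{DGHH} W. De Roeck, L. Giacomin, A. Hannani, F. Huveneers, arXiv:2502.02344.

\bibitem{Huveneers} F. Huveneers, Nonlinearity 26 (2013) 837.

\bibitem{DH} W. De Roeck, F. Huveneers, Commun. Pure Appl. Math. 68 (2015) 1532.

\bibitem{DHP} W. De Roeck, F. Huveneers, O.~A. Pro\'sniak, arXiv:2308.11243.

\bibitem{MacKayAubry} R.~S. MacKay, S. Aubry, Nonlinearity 7 (1994) 1623.

\bibitem{CretegnyAubry} T. Cretegny, S. Aubry, Phys. Rev. B 55 (1997) R11929.

\bibitem{KopidakisAubry} G. Kopidakis, S. Aubry, Phys. Rev. Lett. 84 (2000) 3236.

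\bibitem{Konenberg} M. K\"onenberg, T. Moser, R. Seiringer, J. Yngvason, New J. Phys. 17 (2015) 013022.

\bibitem{Ahn} T. Ahn, R.~S. MacKay, J.-A. Sepulchre, Nonlinear Dyn. 25 (2001) 157.

\bibitem{ErdosLovasz} P. Erd\H{o}s, L. Lov\'asz, in: Infinite and Finite Sets, Vol.~II, North-Holland, Amsterdam, 1975, p.~609.

\bibitem{Gallavotti} G. Gallavotti, Commun. Math. Phys. 164 (1994) 145.

\bibitem{BGG} G. Benettin, L. Galgani, A. Giorgilli, Commun. Math. Phys. 113 (1987) 87.

\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba, J. Villanueva, Nonlinearity 18 (2005) 855.

\bibitem{Bustamante} A.~P. Bustamante, R. de la Llave, arXiv:2010.06006.

\end{thebibliography}

\end{document}
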